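\documentclass[aps,pra,twocolumn,a4paper]{revtex4}
\usepackage{bm}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\ep}{\epsilon}
\newcommand{\un}{\openone}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Pulse-driven quantum dynamics at arbitrary perturbation strength:\\
a KAM expansion with a logarithmic number of iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unitary time-dependent Kolmogorov-Arnold-Moser expansion converges for every value of the perturbative parameter in any $d$-level system, once its integration constants are suitably chosen.
An explicit choice gives an error $\delta$ after $O(d\log L+\log\log\delta^{-1})$ iterations, where $L$ is the time-integrated norm of the perturbation.
The known convergence theorems for the Magnus and Fer expansions require $L$ to stay below a fixed threshold.
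For fixed $d$, no choice of the constants can reduce this number of iterations by more than a constant factor in the worst case.
The convergence extends to compact perturbations in infinite dimension.
For a pulse-driven two-level system we obtain an error bound that holds from the sudden to the adiabatic regime.
\end{abstract}

\maketitle

\section{Introduction}

The response of an atom or a molecule to a laser pulse depends on the product $\ep$ of the pulse duration and a typical frequency of the free system.
For small $\ep$ the pulse acts as a kick, and for large $\ep$ the evolution tends to be adiabatic.
Unitary perturbation theories give corrections to the kick that conserve probability at each level of approximation.
How far they can be followed towards the adiabatic side is a question of convergence.

The relevant quantity is the time integral of the norm of the perturbation.
The Magnus expansion \cite{Magnus} converges when this integral is smaller than $\pi$, and this constant is optimal \cite{Moan,Casas}.
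The Fer expansion \cite{Fer}, a product of exponentials whose error is squared by each new factor, was proved to converge below $2$ for Hermitian generators \cite{Blanes}.
Bagnasacco and Giovannetti recently raised this threshold to about $2.6058$ in general \cite{BG1} and to about $6.2106$ for two-level systems \cite{BG2}.
Beyond such thresholds one usually restarts the expansion on subintervals, so that the number of factors grows at least linearly with $\ep$.
The Dyson series converges for all $\ep$, but its truncations are not unitary.

Building on the quantum version of the Kolmogorov-Arnold-Moser (KAM) method \cite{Scherer}, Daems, Gu\'erin, Jauslin, Keller and Atabek developed a unitary expansion for pulse-driven systems \cite{art1,RC,Daems}.
Its remainder after $n$ iterations is of order $\ep^{2^n}$.
Each iteration contains free times and free operators, and Ref.~\cite{Daems} shows numerically that tuning the free times lowers the error by an order of magnitude or more.
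Numerical evidence of convergence from the sudden to the adiabatic regime was given for a two-level model in Ref.~\cite{art1}.
One of the free operators, an integration constant $B_k$, is set to zero throughout Ref.~\cite{Daems}.

The present article shows that this constant removes the threshold altogether.
When $B_k$ is large and nondegenerate, an iteration eliminates the part of the perturbation that is diagonal in the eigenbasis of $B_k$, and merely rotates the rest.
In a suitable basis this reduces the perturbation by a fixed factor, however large it is.
For a $d$-level system and a perturbation of integrated norm $L>2$, we obtain after $n$ iterations an error smaller than
\begin{equation}
6\times 2^{-2^{\,n-n_0}},\qquad n_0=\lceil 2(d+1)\ln (L/2)\rceil ,
\end{equation}
for all $n\geq n_0$, uniformly in time.
We also construct pulses for which about $\log_4L$ iterations are necessary whatever the constants $B_k$.

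Several ingredients have earlier sources.
The quadratic estimate used for small perturbations is that of Ref.~\cite{Blanes}.
For two-level systems, Ref.~\cite{BG2} points out that a Fer step erases the component of the Hamiltonian along its own time integral; the constant $B_k$ lets us choose that direction.
The removal of a fixed fraction of a Hilbert-Schmidt norm at each step is modeled on Jacobi's diagonalization method \cite{Golub}.
The lower bound uses the classical link between quadratures and solvable groups.
In the context of sequence models, Heo {\em et al.} \cite{Heo} use this link to obtain a local error of order $\ep^{2^n}$ with $n$ layers, and to treat discrete inputs with a depth logarithmic in their length.
Their state space then grows exponentially with that length, whereas each iteration below involves a single $d\times d$ matrix.

Section~\ref{sec:kam} recalls the KAM algorithm and bounds its error.
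In Sec.~\ref{sec:conv} we choose the free parameters and prove the convergence, and in Sec.~\ref{sec:lower} we bound the number of iterations from below.
The pulse-driven two-level system is treated in Sec.~\ref{sec:sudden}.
Section~\ref{sec:concl} concludes, and two appendixes complete the proofs.

\section{Unitary time-dependent KAM theory}
\label{sec:kam}

We study the Hamiltonian $H(t)=H_0(t)+\ep V(t)$ on a finite interval $[t_i,t_f]$.
The propagator $U_{H_0}$ is known and $V(t)$ is Hermitian and continuous.
Except in Sec.~\ref{sec:compact} and Appendix~\ref{app:compact}, the Hilbert space is $\mathbb{C}^d$ with $d\geq2$.
The full propagator is
\begin{equation}
U_H(t,s)=U_{H_0}(t,t_i)\,U_1(t,s)\,U_{H_0}(t_i,s),
\end{equation}
where $U_1$ is generated by
\begin{equation}
\label{eq:V1}
V_1(t)\equiv\ep\,U_{H_0}(t_i,t)V(t)U_{H_0}(t,t_i).
\end{equation}
An approximation of $U_1$ thus gives one of $U_H$ with the same error.

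\subsection{The iteration}

We use the algorithm called type A in Ref.~\cite{Daems}, in which the effective Hamiltonian remains $H_0$ (the operators denoted there by $D_k$ vanish).
We keep its integration constants, work in the interaction representation, and absorb the powers of $\ep$ into the operators.
Given $V_k(t)$, a time $t_k'$ and a constant Hermitian operator $B_k$, one sets
\begin{subequations}
\label{eq:iter}
\begin{align}
W_k(t)&\equiv B_k+X_k(t),\quad X_k(t)\equiv\int_{t_k'}^t du\,V_k(u),\\
T_k(t)&\equiv e^{-iW_k(t)},\\
V_{k+1}(t)&\equiv T_k^\dagger(t)V_k(t)T_k(t)-iT_k^\dagger(t)\dot T_k(t).
\end{align}
\end{subequations}
The propagators $U_k$ generated by the $V_k$ then satisfy
\begin{equation}
\label{eq:conj}
U_k(t,s)=T_k(t)U_{k+1}(t,s)T_k^\dagger(s).
\end{equation}
Replacing $U_{n+1}$ by the identity gives the unitary $n$-iteration expansion
\begin{equation}
\label{eq:Un}
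U^{(n)}(t,s)\equiv T_1(t)\cdots T_n(t)\,T_n^\dagger(s)\cdots T_1^\dagger(s).
\end{equation}
For $B_k=0$ and $t_k'=s=t_i$ this is the Fer expansion of $U_1$.

The formula for the derivative of an exponential yields $V_{k+1}=\M_{W_k}(V_k)$, with the linear map
\begin{align}
\M_W(Z)&\equiv e^{iW}Ze^{-iW}-\int_0^1du\,e^{iuW}Ze^{-iuW}\nonumber\\
&=i\int_0^1du\,u\,e^{iuW}[W,Z]e^{-iuW}.
\label{eq:M}
\end{align}
The second form follows by integration by parts.
In an eigenbasis of $W$, with eigenvalues $w_a$, this map multiplies the entry $Z_{ab}$ by $m(w_a-w_b)$, where
\begin{equation}
m(x)\equiv e^{ix}-\int_0^1du\,e^{iux}.
\end{equation}
In particular,
\begin{equation}
\label{eq:m}
m(0)=0,\qquad |m(x)|\leq1+\frac{2}{|x|}\quad(x\neq0).
\end{equation}

\subsection{Size of the remainder}

Besides the operator norm $\|Z\|$ we use the Hilbert-Schmidt norm, normalized as
\begin{equation}
|Z|\equiv\left(\tfrac12\tr Z^\dagger Z\right)^{1/2}.
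\end{equation}
The two coincide for traceless Hermitian $2\times2$ matrices.
Any two eigenvalues of a Hermitian $X$ obey $(x_a-x_b)^2\leq2(x_a^2+x_b^2)$, so that
\begin{equation}
\label{eq:spread}
x_{\max}-x_{\min}\leq2|X|,\qquad \big|[X,Z]\big|\leq2|X||Z|.
\end{equation}
We call
\begin{equation}
\ell_k\equiv\int_{t_i}^{t_f}dt\,|V_k(t)|
\end{equation}
the {\em action} of $V_k$.
The initial action $\ell_1=|\ep|\int dt\,|V(t)|$ does not depend on $H_0$.

The error is measured uniformly in time,
\begin{equation}
\Delta_n\equiv\max_{s,t}\|U_1(t,s)-U^{(n)}(t,s)\|.
\end{equation}
By Eq.~(\ref{eq:conj}) the norm on the right equals $\|U_{n+1}(t,s)-\un\|$.
The integral form of the Schr\"odinger equation for $U_{n+1}$ then gives, for $n\geq1$,
\begin{equation}
\label{eq:err}
\Delta_n\leq\int_{t_i}^{t_f}dt\,\|V_{n+1}(t)\|\leq c_d\,\ell_{n+1},
\end{equation}
with $c_d\equiv\sqrt{2-2/d}$.
The last step uses that $V_{n+1}$ is traceless, since $m(0)=0$.
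Indeed, if a traceless Hermitian matrix has the eigenvalue $x$, the squares of its other eigenvalues add up to at least $x^2/(d-1)$.

\section{Extending the convergence}
\label{sec:conv}

By Eq.~(\ref{eq:err}) it suffices to make the action small.
Each choice made in this section depends on the current perturbation $V_k$ only and does not require the exact solution.
We drop the index $k$ in intermediate steps.

\subsection{Choice of $t_k'$ and small actions}
\label{sec:small}

We take for $t_k'$ a time that divides the action into two equal parts,
\begin{equation}
\label{eq:median}
\int_{t_i}^{t_k'}dt\,|V_k(t)|=\frac{\ell_k}{2}.
\end{equation}
The function $h(t)\equiv\int_{t'}^tdu\,|V(u)|$ increases from $-\ell/2$ to $\ell/2$, and $|X(t)|\leq|h(t)|$.
Hence
\begin{equation}
\label{eq:X}
|X(t)|\leq\frac{\ell}{2},\qquad
\int_{t_i}^{t_f}dt\,|X||V|\leq\int_{-\ell/2}^{\ell/2}dh\,|h|=\frac{\ell^2}{4}.
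\end{equation}
If $B_k=0$, Eqs.~(\ref{eq:M}) and (\ref{eq:spread}) give $|V_{k+1}|\leq|X_k||V_k|$, and therefore
\begin{equation}
\label{eq:quad}
\ell_{k+1}\leq\ell_k^2/4 .
\end{equation}
This is the estimate of Ref.~\cite{Blanes} applied on both sides of $t_k'$.
It is of no use when $\ell_k\geq4$.

\subsection{Choice of $B_k$ and large actions}
\label{sec:large}

Let $e=(e_1,\ldots,e_d)$ be an orthonormal basis and let $\Pi_eZ$ be the diagonal part of $Z$ in this basis.
The map $\Pi_e$ is an orthogonal projector for the norm $|\cdot|$.
We denote the action of the off-diagonal part by
\begin{equation}
\label{eq:rho}
\rho_k(e)\equiv\int_{t_i}^{t_f}dt\,|V_k(t)-\Pi_eV_k(t)|.
\end{equation}
Suppose that $B$ is diagonal in the basis $e$, with eigenvalues separated by at least $\lambda>\ell$.

By Weyl's inequalities, adding $X(t)$ to $B$ reduces the distance between consecutive eigenvalues by at most $x_{\max}-x_{\min}$.
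According to Eqs.~(\ref{eq:spread}) and (\ref{eq:X}), the eigenvalues of $W(t)$ are therefore separated, at all times, by at least
\begin{equation}
\gamma\equiv\lambda-\ell .
\end{equation}
Equation~(\ref{eq:m}) gives $|m(x)|\leq1+2/\gamma$ for $|x|\geq\gamma$, and a fortiori $|m(x)|\leq(1+2/\gamma)|x|/\gamma$.
Both bounds also hold at $x=0$.
Summing over the matrix entries in the eigenbasis of $W(t)$, we find for any $Z$
\begin{subequations}
\begin{align}
|\M_W(Z)|&\leq\left(1+\frac2\gamma\right)|Z|,\label{eq:Ma}\\
|\M_W(Z)|&\leq\left(1+\frac2\gamma\right)\frac{\big|[W,Z]\big|}{\gamma}.\label{eq:Mb}
\end{align}
\end{subequations}
We apply Eq.~(\ref{eq:Ma}) to $V-\Pi_eV$ and Eq.~(\ref{eq:Mb}) to $\Pi_eV$.
The diagonal part commutes with $B$, so that the large constant drops out of the commutator:
\begin{equation}
\big|[W,\Pi_eV]\big|=\big|[X,\Pi_eV]\big|\leq2|X||V|.
\end{equation}
Adding the two contributions and integrating with the help of Eq.~(\ref{eq:X}), we arrive at
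\begin{equation}
\label{eq:step}
\ell_{k+1}\leq\left(1+\frac2\gamma\right)\left[\rho_k(e)+\frac{\ell_k^2}{2\gamma}\right].
\end{equation}
For large $\lambda$ the right side tends to $\rho_k(e)$.
The diagonal part has been eliminated, and no smallness of $V_k$ was needed.

\subsection{Choice of the basis}
\label{sec:basis}

It remains to find one basis that captures a definite fraction of $V_k(t)$ over the whole pulse.
Consider a probability distribution on bases, with average $\langle\cdot\rangle$, such that
\begin{equation}
\label{eq:kappa}
\big\langle|\Pi_eZ|^2\big\rangle\geq|Z|^2/\kappa
\end{equation}
for every Hermitian $Z$.
For the unitarily invariant distribution, the standard second moment of a random unit vector gives
\begin{equation}
\Big\langle\sum_{a=1}^d\langle e_a|Z|e_a\rangle^2\Big\rangle=\frac{\tr Z^2+(\tr Z)^2}{d+1},
\end{equation}
so that one can take $\kappa=d+1$.
Appendix~\ref{app:bases} gives an explicit list of $2d+1$ bases for which $\kappa=2d+1$.

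Since $|Z-\Pi_eZ|^2=|Z|^2-|\Pi_eZ|^2$, the Cauchy-Schwarz inequality and Eq.~(\ref{eq:kappa}) imply $\langle|Z-\Pi_eZ|\rangle\leq q|Z|$, with $q\equiv\sqrt{1-1/\kappa}$.
Integrating over time, we obtain
\begin{equation}
\label{eq:q}
\min_e\rho_k(e)\leq\big\langle\rho_k(e)\big\rangle\leq q\,\ell_k ,
\end{equation}
where the minimum runs over all bases or over the finite list, respectively.

For $\ell_k>2$ we choose a minimizing basis and set
\begin{equation}
\label{eq:B}
B_k\equiv(8\kappa^2+1)\,\ell_k\sum_{a=1}^da\,|e_a\rangle\langle e_a| .
\end{equation}
Then $\gamma=8\kappa^2\ell_k$ and $2/\gamma<1/(8\kappa^2)$.
As $q>1/2$, Eq.~(\ref{eq:step}) gives
\begin{equation}
\frac{\ell_{k+1}}{\ell_k}\leq\left(1+\frac1{8\kappa^2}\right)\left(q+\frac1{16\kappa^2}\right)\leq q\,e^{1/(4\kappa^2)} .
\end{equation}
With $\ln q\leq-1/(2\kappa)-1/(4\kappa^2)$ this becomes
\begin{equation}
\label{eq:contr}
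\ell_{k+1}\leq e^{-1/(2\kappa)}\,\ell_k .
\end{equation}

\subsection{Summary of the algorithm}
\label{sec:summary}

At each iteration, $t_k'$ is given by Eq.~(\ref{eq:median}).
The constant $B_k$ is given by Eq.~(\ref{eq:B}) if $\ell_k>2$ and is zero otherwise.
By Eq.~(\ref{eq:contr}), the first case occurs for a number $p$ of iterations that is at most
\begin{equation}
\label{eq:n0}
n_0\equiv\max\big\{0,\lceil2\kappa\ln(\ell_1/2)\rceil\big\}.
\end{equation}
One then has $\ell_{p+1}/4\leq1/2$, and by Eq.~(\ref{eq:quad}) each further iteration at least squares $\ell_k/4$.
Together with Eq.~(\ref{eq:err}) this proves the following result.

\medskip
\noindent{\bf Theorem 1.}
{\em For any $d$-level system and any $\ep$, the KAM expansion (\ref{eq:Un}) with these parameters converges uniformly on $[t_i,t_f]$.
For $n\geq\max\{1,n_0\}$,
\begin{equation}
\label{eq:main}
\Delta_n\leq4c_d\,2^{-2^{\,n-n_0}},
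\end{equation}
where $n_0$ is given by Eq.~(\ref{eq:n0}) with $\kappa=d+1$, or with $\kappa=2d+1$ if only the bases of Appendix~\ref{app:bases} are used.
If $\ell_1\leq2$, then moreover $\Delta_n\leq4c_d(\ell_1/4)^{2^n}$.}
\medskip

The last bound is the $O(\ep^{2^n})$ remainder of Ref.~\cite{Daems} with an explicit constant.
The proof uses only Eqs.~(\ref{eq:quad}) and (\ref{eq:contr}).
Theorem~1 therefore also applies to any further optimization of $B_k$ and $t_k'$ that lowers $\ell_{k+1}$.

The search for a basis can also be omitted.
If the basis is drawn independently at each iteration from the distribution of Sec.~\ref{sec:basis}, Eq.~(\ref{eq:contr}) holds on average, because Eq.~(\ref{eq:step}) is affine in $\rho_k(e)$.
By Markov's inequality, the probability that $p>n$ is then at most $(\ell_1/2)e^{-n/(2\kappa)}$.

\subsection{Compact perturbations}
\label{sec:compact}

In infinite dimension, a compact perturbation acts on a finite number of levels up to a small remainder.
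We show in Appendix~\ref{app:compact} that the iterations of Sec.~\ref{sec:large} can be carried out on these levels while the remainder stays small.
This leads to the following statement, in which $H_0(t)$ may be unbounded.

\medskip
\noindent{\bf Theorem 2.}
{\em Let $U_{H_0}$ be a strongly continuous unitary propagator on any Hilbert space, and let $V(t)$ be self-adjoint, compact and norm continuous.
For every $\ep$ there are finite-rank constants $B_k$, times $t_k'$ and an integer $n_0$ such that $\Delta_n\leq4\times2^{-2^{\,n-n_0}}$ for all $n\geq n_0$.}

\section{Minimal number of iterations}
\label{sec:lower}

We now ask whether other constants could do much better.
We allow arbitrary $B_k$ and $t_k'$, which may even be chosen with knowledge of the exact solution.
We take $H_0=0$ and call a pulse a smooth Hermitian $V_1(t)$ that vanishes near both ends of its time interval.

\subsection{Pulses that restore the generators}

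The iteration (\ref{eq:iter}) is a triangular system of differential equations,
\begin{equation}
\label{eq:tri}
\dot W_1=V_1,\qquad
\dot W_{k+1}=\M_{W_k}\circ\cdots\circ\M_{W_1}(V_1).
\end{equation}
The free parameters only fix the initial values $W_k(t_i)$.
The right sides are linear in $V_1(t)$ and have no other explicit dependence on time.
Two properties follow.
First, a pulse can be shifted and compressed in time, at constant action, without changing its effect on the $W_k$ or its propagator.
Second, the reversed pulse $\bar P(t)\equiv-P(t_i+t_f-t)$ undoes the effect of a pulse $P$ on the $W_k$, and its propagator is the inverse of that of $P$.

For two pulses $P$ and $Q$, let $\{P,Q\}$ be the succession of $P$, $Q$, $\bar P$ and $\bar Q$.
Let $\C_0$ be the set of all pulses, and $\C_{k+1}$ the set of all $\{P,Q\}$ with $P,Q\in\C_k$.
Each $\C_k$ is invariant under conjugation by a constant unitary matrix.

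We claim that a pulse of $\C_k$ brings $W_1,\ldots,W_k$ back to their initial values, whatever these are.
For $k=0$ there is nothing to prove.
Assume the claim for $k$ and let $P,Q\in\C_k$.
Each of the four parts of $\{P,Q\}$ starts from the same values of $W_1,\ldots,W_k$ and restores them.
By Eq.~(\ref{eq:tri}), the increment of $W_{k+1}$ during each part depends only on these values and on that part.
The four increments are thus of the form $I_P$, $I_Q$, $-I_P$, $-I_Q$.
They cancel, which proves the claim for $k+1$.

In view of Eq.~(\ref{eq:Un}), every pulse of $\C_n$ therefore gives
\begin{equation}
\label{eq:blind}
U^{(n)}(t_f,t_i)=\un
\end{equation}
for all choices of the free parameters.

\subsection{Their exact propagator}

It is enough to use two levels, since a $2\times2$ pulse can be padded with zeros without changing its action or the distance of its propagator from the identity.
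Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices.
We start from $P_0(t)=\alpha_0f(t)\sigma_3$, where $f\geq0$ is a smooth bump of unit area and $0\leq\alpha_0\leq\pi/2$.
Its action is $\alpha_0$.

Suppose that $P_k\in\C_k$ is traceless and that its propagator has the eigenvalues $e^{\pm i\alpha_k}$, with $0\leq\alpha_k\leq\pi$.
Two conjugates $P_k'$ and $P_k''$ of $P_k$ have the propagators $u'=e^{-i\alpha_k\sigma_1}$ and $u''=e^{-i\alpha_k\sigma_2}$.
We set $P_{k+1}\equiv\{P_k',P_k''\}$, which belongs to $\C_{k+1}$ and has four times the action of $P_k$.
Multiplying out the four factors gives
\begin{equation}
\cos\alpha_{k+1}=\tfrac12\tr\big(u''^\dagger u'^\dagger u''u'\big)=1-2\sin^4\alpha_k ,
\end{equation}
an identity familiar from the Solovay-Kitaev algorithm \cite{Dawson}.
The distance $r_k\equiv2\sin(\alpha_k/2)$ between the propagator of $P_k$ and the identity thus obeys
\begin{equation}
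r_{k+1}=F(r_k),\qquad F(r)\equiv2r^2\left(1-r^2/4\right).
\end{equation}

The function $F$ is an increasing bijection from $[0,\sqrt2]$ onto $[0,2]$, and $F(r)\geq r^2$ on that interval.
We can therefore prescribe any $r_n\in(0,2]$ and solve backwards, obtaining $r_0\leq\sqrt2$ with $r_0^{2^n}\leq r_n$.
By convexity, $\alpha_0=2\arcsin(r_0/2)\leq\beta r_0$, with
\begin{equation}
\beta\equiv\frac{\pi}{2\sqrt2}\approx1.11 .
\end{equation}
The action of $P_n$ is then at most $\beta\,4^n\,r_n^{2^{-n}}$, while by Eq.~(\ref{eq:blind}) the error at the end of the pulse is exactly $r_n$.
We have proved the following.

\medskip
\noindent{\bf Theorem 3.}
{\em For all $d\geq2$, $n\geq1$ and $L>0$ there is a smooth pulse with $\ell_1\leq L$ such that, for every choice of the $B_k$ and $t_k'$,
\begin{equation}
\label{eq:lower}
\Delta_n\geq\min\left\{2,\left(\frac{L}{\beta\,4^n}\right)^{2^n}\right\}.
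\end{equation}}

\subsection{Comparison with the upper bound}

Let $N(L,\delta)$ be the smallest $n\geq1$ such that every pulse with $\ell_1\leq L$ admits parameters for which $\Delta_n\leq\delta$.
We take $L\geq2$ and $0<\delta\leq1/2$.
Since $4c_d<6$, Theorem~1 gives
\begin{equation}
\label{eq:Nup}
N\leq\left\lceil2(d+1)\ln\frac L2\right\rceil+\left\lceil\log_2\log_2\frac6\delta\right\rceil .
\end{equation}
Theorem~3 requires $4^N>L/\beta$ and, since $L>\beta$, also $2N\,2^N\geq\log_2(1/\delta)$.
Using $2N\leq2^N$ we obtain
\begin{equation}
\label{eq:Nlow}
N\geq\log_4\max\left\{\frac L\beta,\ \log_2\frac1\delta\right\}.
\end{equation}
For fixed $d$, the number $N$ is thus of exact order $\log L+\log\log\delta^{-1}$.
For fixed $L$ and $d$, the same inequalities show that $N/\log_2\log_2\delta^{-1}\to1$ as $\delta\to0$.

The logarithm of $\ep$ is already needed for a single fixed perturbation.
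Take the pulses $P_n$ with $r_n=2$, each made of $4^n$ bumps of equal duration, and place them in consecutive time windows of lengths $(3/4)^n$.
The norm of $P_n(t)$ is then $O[(16/3)^n]$.
Hence the perturbation $V$ equal to $8^{-n}P_n$ in the $n$th window is continuous on a finite closed interval.
For $\ep=8^n$, the $n$th window shows that $\Delta_j=2$ for all $j\leq n=\log_8\ep$.

The proof of Theorem~3 applies to any scheme with the triangular structure of Eq.~(\ref{eq:tri}) whose approximate propagator is the identity when the integrated variables return to their initial values.
It does not cover schemes in which time enters explicitly, such as those with restarts on subintervals or with the nonzero operators $D_k$ of Ref.~\cite{Daems}.

\section{From the sudden to the adiabatic regime}
\label{sec:sudden}

\subsection{Preliminaries}

The two-level model of Ref.~\cite{Daems} reads, in units of the pulse duration,
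\begin{equation}
\label{eq:model}
H(t)=\Omega(t)\sigma_1+\ep\,\sigma_3,\qquad0\leq t\leq1 ,
\end{equation}
with $\ep\geq0$.
The pulse is treated exactly, $H_0(t)=\Omega(t)\sigma_1$, and the free Hamiltonian plays the role of the perturbation.
We allow any real integrable shape $\Omega(t)$.
With $A(t)\equiv\int_0^tdu\,\Omega(u)$, Eq.~(\ref{eq:V1}) becomes
\begin{equation}
\label{eq:V1model}
V_1(t)=\ep\left[\sin2A(t)\,\sigma_2+\cos2A(t)\,\sigma_3\right].
\end{equation}
The action is $\ell_1=\ep$ for all shapes and areas.

We write $V_k=\bm v_k\cdot\bm\sigma$ and $X_k=\bm x_k\cdot\bm\sigma$.
A basis is specified by a unit vector $\bm e$, as the eigenbasis of $\bm e\cdot\bm\sigma$, and Eq.~(\ref{eq:rho}) becomes $\rho_k(\bm e)=\int dt\,|\bm v_k\times\bm e|$.

\subsection{Optimization over a single angle}

Theorem~1 applies with $\kappa=3$.
A better rate is available because $\bm v_1(t)$ lies in a fixed plane, a property that the iteration nearly preserves.
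Assume that $\ell_k>2$ and that, for some unit vector $\bm e_{k-1}$ and all $t$,
\begin{equation}
\label{eq:planar}
|\bm v_k(t)\cdot\bm e_{k-1}|\leq|\bm v_k(t)|/100 .
\end{equation}
For $k=1$ this holds with $\bm e_0=(1,0,0)$.
Among the unit vectors orthogonal to $\bm e_{k-1}$, which are labeled by one angle $\theta$, let $\bm e_k$ minimize $\rho_k$.
For such vectors
\begin{equation}
|\bm v_k\times\bm e|\leq|\bm v_k\cdot\bm e_{k-1}|+|\bm v_k|\,\big|\sin[\theta-\varphi(t)]\big|,
\end{equation}
where $\varphi(t)$ is the azimuth of $\bm v_k(t)$ about $\bm e_{k-1}$.
Averaging over $\theta$ gives $\rho_k(\bm e_k)\leq(2/\pi+1/100)\ell_k$.

We take $t_k'$ from Eq.~(\ref{eq:median}) and
\begin{equation}
\label{eq:B2}
B_k\equiv50\,\ell_k\,\bm e_k\cdot\bm\sigma ,
\end{equation}
so that $\gamma=99\ell_k$.
Equation~(\ref{eq:step}) then yields
\begin{equation}
\frac{\ell_{k+1}}{\ell_k}\leq\frac{100}{99}\left(\frac2\pi+\frac1{100}+\frac1{198}\right)<\frac23 .
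\end{equation}
Since $m(0)=0$, the vector $\bm v_{k+1}(t)$ is orthogonal to $50\ell_k\bm e_k+\bm x_k(t)$.
As $|\bm x_k|\leq\ell_k/2$, Eq.~(\ref{eq:planar}) holds again with $k$ replaced by $k+1$.
We repeat this step until $\ell_k\leq2$ and continue with $B_k=0$.
For $\ep>2$ and $n\geq n_0$, the error for the model (\ref{eq:model}) therefore satisfies
\begin{equation}
\label{eq:two}
\Delta_n\leq4\times2^{-2^{\,n-n_0}},\qquad n_0=\left\lceil\log_{3/2}\frac\ep2\right\rceil .
\end{equation}
For $\ep\leq2$ one has $\Delta_n\leq4(\ep/4)^{2^n}$.

For example, at $\ep=10^3$ Eq.~(\ref{eq:two}) has $n_0=16$ and guarantees $\Delta_{22}<3\times10^{-19}$ for every pulse shape.
To bring the same problem below the threshold of Ref.~\cite{BG2}, one would have to restart the Fer expansion on more than $160$ subintervals.

An arbitrary traceless two-level perturbation needs at most one more iteration.
Indeed, a first step of the form (\ref{eq:B2}), with $\bm e_1$ given by Eq.~(\ref{eq:q}) for $\kappa=3$, decreases the action and establishes Eq.~(\ref{eq:planar}) for $k=2$.
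For large actions at fixed accuracy, the resulting number of iterations exceeds the lower bound (\ref{eq:Nlow}) by a factor that tends to $\ln4/\ln(3/2)<3.5$.

\section{Conclusions}
\label{sec:concl}

The integration constants of the time-dependent KAM algorithm are sufficient to make it converge at any perturbation strength, for all finite-level systems and all compact perturbations.
Each iteration still consists of one operator quadrature and one exponential, and every truncation is unitary.
In finite dimension, the superexponential regime is reached after a number of iterations logarithmic in $\ep$.
For a fixed number of levels, both this dependence and the dependence on the accuracy are optimal up to a constant factor.

These results count exact quadratures.
The integrands may oscillate rapidly at large $\ep$, so the cost of evaluating them numerically need not be logarithmic.
We have not determined whether the factor $d$ in Eq.~(\ref{eq:Nup}) is necessary.
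The theorems also leave out noncompact perturbations, such as the kinetic energy of a molecule whose rotational spectrum is not truncated.

\appendix

\section{A finite list of bases}
\label{app:bases}

Let $|1\rangle,\ldots,|d\rangle$ be a fixed orthonormal basis.
For each residue $j$ modulo $d$, the pairs $a<b$ with $a+b\equiv j$ are disjoint.
We form one basis by replacing each of these pairs by $(|a\rangle\pm|b\rangle)/\sqrt2$, and another by replacing each by $(|a\rangle\pm i|b\rangle)/\sqrt2$.
Unpaired vectors are kept.
Together with the original basis, this gives a list of $2d+1$ bases, possibly with repetitions.

For a Hermitian $Z$, a pair contributes in the first case the two diagonal entries $(Z_{aa}+Z_{bb})/2\pm\mathrm{Re}\,Z_{ab}$.
The sum of their squares is at least $2(\mathrm{Re}\,Z_{ab})^2$.
In the second case the corresponding sum is at least $2(\mathrm{Im}\,Z_{ab})^2$.
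The original basis contributes $\sum_aZ_{aa}^2$.
Since every pair occurs for exactly one $j$, summing over the list gives
\begin{equation}
\sum_e\tr(\Pi_eZ)^2\geq\sum_aZ_{aa}^2+2\sum_{a<b}|Z_{ab}|^2=\tr Z^2 .
\end{equation}
This is Eq.~(\ref{eq:kappa}) for the uniform distribution on the list, with $\kappa=2d+1$.

\section{Proof of Theorem 2}
\label{app:compact}

Let $\nu_k\equiv\int dt\,\|V_k(t)\|$.
In any Hilbert space one has $\Delta_n\leq\nu_{n+1}$, and Eq.~(\ref{eq:M}) gives $\|\M_W(Z)\|\leq\|W\|\|Z\|$.
With $B_k=0$ and a time $t_k'$ that halves $\nu_k$, the argument of Sec.~\ref{sec:small} gives $\nu_{k+1}\leq\nu_k^2/4$.
It therefore suffices to reach $\nu_{n_0+1}\leq2$.

Since $V(t)$ is compact and $U_{H_0}$ is strongly continuous, $V_1(t)$ is compact and norm continuous.
Its values are thus uniformly approximated by finitely many operators of finite rank.
Hence there is an orthogonal projector $E$, of finite rank $d\geq2$, with
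\begin{equation}
\int_{t_i}^{t_f}dt\,\|V_1-EV_1E\|\leq\frac12 .
\end{equation}
We set $E_0\equiv\un-E$ and define
\begin{align}
\xi_k&\equiv\int dt\,|EV_kE|,\qquad
\eta_k\equiv\int dt\,\|EV_kE_0\|,\nonumber\\
\zeta_k&\equiv\int dt\,\|E_0V_kE_0\| .
\end{align}
Then $\eta_1,\zeta_1\leq1/2$ and $\nu_k\leq\sqrt2\,\xi_k+\eta_k+\zeta_k$.

Consider one iteration with $t_k'=t_i$ and $B=\lambda\sum_{a=1}^daE_a$.
Here $E_1,\ldots,E_d$ project on a basis of the range of $E$ that satisfies Eq.~(\ref{eq:q}) for $EV_kE$, with $q=\sqrt{d/(d+1)}$.
Let $\Pi Z\equiv\sum_{a=0}^dE_aZE_a$ and $\tilde W\equiv B+\Pi X$.
We compare $W$ with $\tilde W$ by the integration by parts that is standard for strong-coupling limits \cite{Burgarth}.
For bounded $Z$ and $0\leq s\leq1$, let
\begin{align}
J_Z(s)&\equiv\int_0^sdu\,e^{iu\tilde W}(Z-\Pi Z)e^{-iu\tilde W}\nonumber\\
&=\sum_{a\neq b}\int_0^sdu\,e^{i\lambda(a-b)u}\,e^{iu\Pi X}E_aZE_b\,e^{-iu\Pi X}.
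\end{align}
Integrating by parts bounds each term of the finite sum by $2(1+\|X\|)\|Z\|/\lambda$.
Thus $J_Z=O(1/\lambda)$.
The unitary operator $Y(s)\equiv e^{is\tilde W}e^{-isW}$ obeys $Y'=-iJ_X'Y$, where primes denote derivatives in $s$, and $\|Y'\|\leq2\|X\|$.
A second integration by parts gives
\begin{equation}
\|Y(s)-\un\|\leq(1+2\|X\|)\max_u\|J_X(u)\|=O(1/\lambda).
\end{equation}
Both estimates are uniform in $t$.

We may consequently replace $W$ by $\tilde W$ in the first form of Eq.~(\ref{eq:M}), at the cost of $O(1/\lambda)$.
For $V_k-\Pi V_k$, the integral in that form is $J_{V_k}(1)=O(1/\lambda)$.
For $\Pi V_k$, the rank-one blocks commute with $\tilde W$ and give no contribution.
Hence
\begin{align}
V_{k+1}={}&e^{i\tilde W}(V_k-\Pi V_k)e^{-i\tilde W}\nonumber\\
&+\M_{E_0XE_0}(E_0V_kE_0)+O(1/\lambda).
\end{align}
The unitary operator $e^{i\tilde W}$ commutes with $E$, and $\|E_0X(t)E_0\|\leq\int_{t_i}^tdu\,\|E_0V_kE_0\|$.
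For any $\mu>0$, a large enough $\lambda$ therefore ensures
\begin{align}
\xi_{k+1}&\leq q\,\xi_k+\mu,\qquad\eta_{k+1}\leq\eta_k+\mu,\nonumber\\
\zeta_{k+1}&\leq\zeta_k^2/2+\mu .
\end{align}

Choose $n_0\geq1$ with $q^{n_0}\xi_1\leq1/2$, and perform $n_0$ such iterations with $\mu=1/(8n_0)$.
Then $\xi_{n_0+1}\leq5/8$, $\eta_{n_0+1}\leq5/8$ and $\zeta_{n_0+1}\leq1/4$.
It follows that $\nu_{n_0+1}<2$, which completes the proof.

\end{document}
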